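# A short proof of Barkan's theorem on modules over square-zero extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan proved that modules over a square-zero extension of an $\mathbb E_1$-algebra $A$ embed fully faithfully into $A$-modules equipped with a null homotopy of an obstruction map, and that the image consists of the "$\beta$-torsion" objects. We prove this in full generality using three elementary lemmas. The proof never uses that the extension is square-zero, so it applies to any algebra map with two sections. The connective version and the obstruction theory follow in a few lines.

## 1. Statement

Let $\mathcal A$ be a stable presentably monoidal $\infty$-category, not necessarily symmetric, and let $\mathcal M$ be a stable presentable left $\mathcal A$-module. Let $\pi\colon B\to A$ be a map of $\mathbb E_1$-algebras in $\mathcal A$ with two algebra sections $\eta_0,\eta\colon A\to B$. Form the pullback of algebras

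$$
\begin{array}{ccc}
R & \xrightarrow{\ q\ } & A\\
{\scriptstyle p}\big\downarrow & & \big\downarrow{\scriptstyle \eta_0}\\
A & \xrightarrow{\ \eta\ } & B.
\end{array}\tag{1}
$$

Regard $B$ as an $(A,A)$-bimodule through $\eta_0$ on the left and $\eta$ on the right. Then $\pi$ is a bimodule map. Define $I$ and $\theta$ by the fibre sequence of bimodules

$$
\Sigma I\longrightarrow B\xrightarrow{\ \pi\ }A\xrightarrow{\ \theta\ }\Sigma^2 I. \tag{2}
$$

**The square-zero case.** For a square-zero datum $(A,I,\eta)$ in the sense of [Bar], take $B=A\ltimes\Sigma I$ and let $\eta_0$ be the trivial derivation. Then, by definition, $R$ is the square-zero extension $A^\eta$ and $\theta$ is Barkan's obstruction map $\theta_\eta$.

The following definitions are Barkan's. Put $\mathcal D=\mathrm{LMod}_A(\mathcal M)$. For $X\in\mathcal D$, put $\theta_X=\theta\otimes_AX\colon X\to\Sigma^2I\otimes_AX$. Let $z\colon\mathcal D\times\mathcal D\to\mathrm{Ar}(\mathcal D)$ send $(X,W)$ to the zero map $X\to W$, and let

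$$
\mathrm{Null}_\theta=\mathcal D\times_{\mathrm{Ar}(\mathcal D)}(\mathcal D\times\mathcal D)
$$

be the pullback of $z$ along $X\mapsto\theta_X$. Its fibre over $X\in\mathcal D$ is the space of null homotopies $h$ of $\theta_X$, so we write its objects as $(X,h)$.

In $\mathcal A$, the section $\eta_0$ of $\pi$ gives a null homotopy of $\theta$. In $\mathcal M$, the map $\theta_X$ factors as

$$
X\xrightarrow{\ 1\otimes X\ } A\otimes X\xrightarrow{\ \theta\otimes X\ }\Sigma^2I\otimes X\longrightarrow\Sigma^2I\otimes_AX,
$$

so it inherits a null homotopy $\gamma_X$. Each $(X,h)$ therefore determines a map in $\mathcal M$,

$$
\beta_h=\gamma_X-h\colon X\longrightarrow\Sigma I\otimes_AX .
$$

Call $(X,h)$ **$\beta$-divisible** if $\beta_h$ is an equivalence. Call it **$\beta$-torsion** if every map from it to a $\beta$-divisible object is null.

**Theorem A.** *There is a canonical commutative square in $\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}$*

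$$
\begin{array}{ccc}
\mathrm{LMod}_R(\mathcal M) & \xrightarrow{\ (A\otimes_R-,\ \Sigma^2I\otimes_R-)\ } & \mathcal D\times\mathcal D\\
{\scriptstyle A\otimes_R-}\big\downarrow & & \big\downarrow{\scriptstyle z}\\
\mathcal D & \xrightarrow{\qquad\theta\otimes_A-\qquad} & \mathrm{Ar}(\mathcal D).
\end{array}
$$

*The induced functor $\Phi\colon\mathrm{LMod}_R(\mathcal M)\to\mathrm{Null}_\theta$ is fully faithful, and its right adjoint preserves colimits. Its essential image consists exactly of the $\beta$-torsion objects.*

**Theorem B.** *Let $\mathcal M^{\ge0}\subseteq\mathcal M$ be a full subcategory closed under colimits, extensions, $A\otimes-$ and $I\otimes-$. Assume that $\bigcap_n\Sigma^n\mathcal M^{\ge0}=0$.*

1. *$\Phi$ restricts to an equivalence from the $R$-modules lying in $\mathcal M^{\ge0}$ to the pairs $(X,h)$ with $X$ lying in $\mathcal M^{\ge0}$.*
2. *If $X\in\mathcal D$ lies in $\Sigma^n\mathcal M^{\ge0}$ for some $n\in\mathbb Z$, then the fibre of $A\otimes_R-\colon\mathrm{LMod}_R(\mathcal M)\to\mathcal D$ over $X$ is the space of null homotopies of $\theta_X$.*

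In the square-zero case, Theorem A is the main theorem of [Bar], in its general form [Bar, §3.2]. Theorem B contains the connective variant and the obstruction theory of [Bar, §§1, 3.3]. There $\mathcal M^{\ge0}$ is a separated prestable presentable module with stabilization $\mathcal M$, and $A$ and $I$ are connective, so our hypotheses hold.

## 2. Previous work and what is new

The only proof of Barkan's full theorem that I know is the original one. It has five stages:

1. Develop colax fixed points in $(\infty,2)$-categories, using the Gray tensor product.
2. Identify a resulting monad with a split square-zero extension, and settle the split case by an enriched Barr–Beck–Lurie theorem.
3. Combine the split case with an embedding into a pullback of module categories, to treat $\mathcal M=\mathcal A$.
4. Tensor up to general $\mathcal M$.
5. Compute the right adjoint by descent for adjunctions, tracking several null homotopies.

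Other arguments cover special cases. Raskin treats split extensions [Ras, §3.2]. Pstrągowski and VanKoughnett treat connective modules over the Postnikov stages of certain algebras [PV, Theorem 3.8]. They pass through a strict pullback of module categories, as in Milnor patching ([Mil, §2], [SAG, §16.2]). Balderrama and Pstrągowski extend connective patching and obstruction theory to Malcev theories [BP].

Two ideas below are borrowed. Encoding a lift as a section of $B\otimes_AX\to X$, or as a map $Y\to B\otimes_AX$ whose projection to $X$ is invertible, comes from [PV]. Lemma 2 adapts the embedding into a lax pullback that Tamme and Land–Tamme use for ring spectra ([Tam], [LT, Lemmas 1.6 and 1.7]). Both are proved here in the form needed.

**What is new** is a direct proof of the full theorem. With no connectivity or nilpotence assumption, $\mathrm{Null}_\theta$ is a full subcategory of the lax pullback, and on it Milnor's fibre product is the fibre of $\beta_h$. This removes stages 1, 2 and 4, and it reduces stage 5 to subtracting two sections of one map. It also extends the theorem from $A\ltimes\Sigma I$ to arbitrary $B$.

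## 3. Proof of Theorem A

Besides general category theory [HTT], we use only the basic formalism of modules [HA, §§3.2.2, 4.2.3, 4.3.3, 4.4, 4.6.2, 4.8.4]:

* Limits of algebras and of bimodules are computed in $\mathcal A$.
* $\mathrm{LMod}_S(\mathcal M)$ is stable and presentable. Its forgetful functor to $\mathcal M$ is conservative and preserves limits and colimits.
* Relative tensor products are computed by the bar construction. They are associative and unital, and they preserve colimits in each variable.
* For $f\colon S\to T$, restriction $f^*$ has the left adjoint $f_!=T\otimes_S-$, whose unit at $N$ is $f\otimes_SN$.

For $X\in\mathcal D$, put $CX=\eta_0^*\eta_!X=B\otimes_AX$. Tensoring (2) with $X$ gives a natural fibre sequence in $\mathcal D$,

$$
\Sigma I\otimes_AX\longrightarrow CX\xrightarrow{\ e\ }X\xrightarrow{\ \theta_X\ }\Sigma^2I\otimes_AX. \tag{3}
$$

Restrict the unit $X\to\eta^*\eta_!X$ along $p$. Since $\eta p\simeq\eta_0q$, this gives a natural $R$-linear map

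$$
u\colon p^*X\longrightarrow q^*CX .
$$

Its underlying map in $\mathcal M$ is $X\xrightarrow{1\otimes X}B\otimes X\to B\otimes_AX$.

Let $\mathcal L$ be the comma $\infty$-category (the lax pullback) of triples $(Y,X,s)$, where $Y,X\in\mathcal D$ and $s\colon Y\to CX$. As in any comma $\infty$-category,

$$
\mathrm{Map}_{\mathcal L}\big((Y',X',s'),(Y,X,s)\big)\simeq\mathrm{Map}_A(Y',Y)\times_{\mathrm{Map}_A(Y',CX)}\mathrm{Map}_A(X',X), \tag{4}
$$

where the two maps are $f\mapsto sf$ and $g\mapsto C(g)s'$. Let $\mathcal L_0\subseteq\mathcal L$ be the **full** subcategory on which $es\colon Y\to X$ is an equivalence.

### Null homotopies are sections

**Lemma 1.** *There is an equivalence $\mathrm{Null}_\theta\simeq\mathcal L_0$ commuting with the projections to $X\in\mathcal D$. It sends $(X,h)$ to $(X,X,s_h)$, where $s_h$ is the section of $e$ determined by $h$.*

*Proof.* Let $\mathcal T$ be the $\infty$-category of commutative squares in $\mathcal D$ of the form

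$$
\begin{array}{ccc}
Y&\longrightarrow&X\\
\big\downarrow&&\big\downarrow{\scriptstyle\alpha}\\
0&\longrightarrow&W,
\end{array}
$$

and let $r\colon\mathcal T\to\mathrm{Ar}(\mathcal D)$ record $\alpha$. By the universal property of the fibre, $\mathcal T$ is the $\infty$-category of arrows $\alpha$ equipped with a map $Y\to\mathrm{fib}(\alpha)$. So by (3), the pullback of $r$ along $X\mapsto\theta_X$ is $\mathcal L$, and the square attached to $(Y,X,s)$ has top edge $es$.

Let $\mathcal T_0\subseteq\mathcal T$ be the full subcategory of squares with invertible top edge. These are exactly the squares left Kan extended from the chain $Y\to0\to W$, and such a chain amounts to the pair $(Y,W)$. Hence $\mathcal T_0\simeq\mathcal D\times\mathcal D$, and this equivalence identifies $r|_{\mathcal T_0}$ with $z$. Pulling back along $X\mapsto\theta_X$ gives $\mathcal L_0\simeq\mathrm{Null}_\theta$. ∎

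### The embedding

Define $\Psi\colon\mathcal L\to\mathrm{LMod}_R(\mathcal M)$ by

$$
\Psi(Y,X,s)=\lim\big(\,q^*Y\xrightarrow{\ s\ }q^*CX\xleftarrow{\ u\ }p^*X\,\big). \tag{5}
$$

**Lemma 2.** *$\Psi$ has a fully faithful left adjoint of the form $\Phi N=(q_!N,\,p_!N,\,s_N)$, and $\Phi$ takes values in $\mathcal L_0$.*

*Proof.* View (1) as a cartesian square of $(R,R)$-bimodules and apply the exact functor $-\otimes_RN$. Since $B\otimes_RN\simeq B\otimes_Ap_!N=Cp_!N$, we obtain a cartesian square of $R$-modules, natural in $N$:

$$
\begin{array}{ccc}
N&\longrightarrow&q^*q_!N\\
\big\downarrow&&\big\downarrow{\scriptstyle\eta_0\otimes_RN}\\
p^*p_!N&\xrightarrow{\ u\ }&q^*Cp_!N.
\end{array}\tag{6}
$$

The unlabelled arrows are the adjunction units. Because $\eta_0$ is a map of $(A,R)$-bimodules, the right edge is the restriction of an $A$-linear map

$$
s_N=\eta_0\otimes_RN\colon q_!N\longrightarrow Cp_!N.
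$$

This defines $\Phi$. The composite $es_N=(\pi\eta_0)\otimes_RN$ is an equivalence, so $\Phi N\in\mathcal L_0$.

The cartesian square (6) is a natural equivalence $\nu\colon N\to\Psi\Phi N$. It remains to show that $\nu$ is the unit of an adjunction. Let $Z=(Y,X,s)$. By (4) and (5), the map $\mathrm{Map}_{\mathcal L}(\Phi N,Z)\to\mathrm{Map}_R(N,\Psi Z)$ induced by $\nu$ is the map between the pullbacks of the rows of

$$
\begin{array}{ccccc}
\mathrm{Map}_A(q_!N,Y)&\longrightarrow&\mathrm{Map}_A(q_!N,CX)&\longleftarrow&\mathrm{Map}_A(p_!N,X)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\mathrm{Map}_R(N,q^*Y)&\longrightarrow&\mathrm{Map}_R(N,q^*CX)&\longleftarrow&\mathrm{Map}_R(N,p^*X).
\end{array}
$$

Here each vertical map restricts scalars and precomposes with a unit, and the right square commutes by (6) and the naturality of $u$. All three vertical maps are adjunction equivalences. Thus $\Phi\dashv\Psi$ with invertible unit $\nu$, so $\Phi$ is fully faithful. ∎

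Since $\mathcal L_0$ is full in $\mathcal L$, Lemmas 1 and 2 give an adjunction

$$
\Phi\colon\mathrm{LMod}_R(\mathcal M)\rightleftarrows\mathrm{Null}_\theta\colon\Psi
$$

in which $\Phi$ is fully faithful.

### The right adjoint is the fibre of $\beta$

**Lemma 3.** *The underlying object of $\Psi(X,h)$ in $\mathcal M$ is $\mathrm{fib}(\beta_h)$. In particular, $\Psi(X,h)=0$ if and only if $(X,h)$ is $\beta$-divisible.*

*Proof.* Work in $\mathcal M$. Let $t\colon X\to CX$ be the section of $e$ determined by $\gamma_X$. To compute it, consider the map of fibre sequences

$$
\begin{array}{ccccc}
B\otimes X&\longrightarrow&A\otimes X&\xrightarrow{\ \theta\otimes X\ }&\Sigma^2I\otimes X\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
CX&\xrightarrow{\ e\ }&X&\xrightarrow{\ \ \theta_X\ \ }&\Sigma^2I\otimes_AX.
\end{array}
$$

By definition, $\gamma_X$ is obtained from the null homotopy of $\theta\otimes X$ given by the section $\eta_0\otimes X$, by precomposing with $1\otimes X$ and mapping to the bottom row. Hence $t$ is the composite

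$$
X\xrightarrow{\ 1\otimes X\ }A\otimes X\xrightarrow{\ \eta_0\otimes X\ }B\otimes X\longrightarrow CX.
$$

Since $\eta_0$ is unital, $t\simeq u$. By (5), $\Psi(X,h)$ is therefore the pullback of $s_h$ along $t$.

The difference of two null homotopies of $\theta_X$ is the difference of the corresponding sections of $e$, viewed as a map to $\mathrm{fib}(e)=\Sigma I\otimes_AX$. (Sign conventions do not affect its fibre.) So in the splitting $CX\simeq X\oplus(\Sigma I\otimes_AX)$ given by $s_h$, we have $s_h=(\mathrm{id},0)$ and $t=(\mathrm{id},\beta_h)$. The pullback of these two maps is $\mathrm{fib}(\beta_h)$. ∎

### Conclusion

*The square.* The pullback defining $\mathrm{Null}_\theta$ is a pullback in $\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}$, because limits there are computed on underlying $\infty$-categories [HTT, 5.5.3.13]. The left adjoint $\Phi$ therefore amounts to a commutative square in $\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}$, whose left edge is $p_!=A\otimes_R-$. The source-and-target functor is a retraction of $z$, so the top edge is $(A\otimes_R-,\ \Sigma^2I\otimes_R-)$.

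*Colimits.* By (5), $\Psi$ is a pullback of the functors sending $(X,h)$ to $q^*X$, $q^*CX$ and $p^*X$. These preserve colimits, and pullbacks commute with colimits in a stable $\infty$-category. So $\Psi$ preserves colimits.

*The image.* Write $[-,-]$ for homotopy classes of maps. If $Q$ is $\beta$-divisible, then $[\Phi N,Q]=[N,\Psi Q]=0$ by Lemma 3. So every $\Phi N$ is $\beta$-torsion.

Conversely, for $Z\in\mathrm{Null}_\theta$, form the cofibre of the counit:

$$
\Phi\Psi Z\longrightarrow Z\longrightarrow Q_Z. \tag{7}
$$

The unit is invertible, so $\Psi$ inverts the counit by the triangle identity. Hence $\Psi Q_Z=0$, and $Q_Z$ is $\beta$-divisible. If $Z$ is $\beta$-torsion, both ends of the exact sequence

$$
[\Phi\Sigma\Psi Z,Q_Z]\longrightarrow[Q_Z,Q_Z]\longrightarrow[Z,Q_Z]
$$

vanish. Thus $Q_Z=0$ and $Z\simeq\Phi\Psi Z$. This proves Theorem A. ∎

## 4. Proof of Theorem B

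Call a module, or a pair $(X,h)$, *$n$-connective* if its underlying object lies in $\Sigma^n\mathcal M^{\ge0}$.

In $\mathcal A$ we have $\mathrm{fib}(p)\simeq\mathrm{fib}(\eta_0)\simeq I$. So $R$ is an extension of $A$ by $I$, and $R\otimes-$ preserves $\mathcal M^{\ge0}$. By the bar construction, $A\otimes_R-$ and $I\otimes_A-$ preserve $n$-connectivity. In particular $\Phi$ does. So does $\Psi$, because Lemma 3 gives a fibre sequence in $\mathcal M$,

$$
I\otimes_AX\longrightarrow\Psi(X,h)\longrightarrow X.
$$

Let $Z$ be $n$-connective. Then the object $Q_Z=(X',h')$ of (7) is $n$-connective and $\beta$-divisible. The equivalence $X'\simeq\Sigma I\otimes_AX'$ in $\mathcal M$ shows that $X'$ is $(n+1)$-connective. By induction it is $m$-connective for every $m$, so $X'=0$. Therefore $Q_Z=0$ and $Z\simeq\Phi\Psi Z$.

Thus $\Phi$ and $\Psi$ restrict to inverse equivalences on $n$-connective objects. The case $n=0$ is assertion 1.

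For assertion 2, $\Phi$ is a fully faithful functor over $\mathcal D$, and its essential image contains every $(X,h)$ with $X$ $n$-connective. It therefore induces an equivalence on fibres over such an $X$. The fibre of $\mathrm{Null}_\theta$ is the space of null homotopies of $\theta_X$. ∎

In particular, such an $X$ lifts to an $R$-module if and only if the class $[\theta_X]\in\mathrm{Ext}^2_A(X,I\otimes_AX)$ vanishes. In that case the equivalence classes of lifts form a torsor under $\mathrm{Ext}^1_A(X,I\otimes_AX)$.

## 5. Two remarks

**Linearity.** For $\mathcal M=\mathcal A$, Barkan also shows that the square and the adjunction are right $\mathcal A$-linear. The construction above gives this too. The square is built from bimodule maps, diagram categories and finite limits, all of which are compatible with the right action. For $a\in\mathcal A$, the canonical map $\Psi(Z)\otimes a\to\Psi(Z\otimes a)$ is an equivalence, because $-\otimes a$ preserves the pullback (5).

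**Why the lax pullback.** In the generality of Theorem A, $\mathrm{Null}_\theta$ can be larger than the strict pullback of module categories. Work over a field $k$. Take $A=k$ and $B=k\times k$, with $\pi$ the first projection and $\eta_0=\eta$ the diagonal. An object of $\mathrm{Null}_\theta$ is then a complex $X$ with an arbitrary endomorphism $\tau$, where $s_h=(\mathrm{id},\tau)$ and $\beta_h=\mathrm{id}-\tau$. The strict pullback contains only the objects with $\tau$ invertible.

## References

* **[Bar]** S. Barkan, *Explicit square zero obstruction theory*, arXiv:2211.07034.
* **[BP]** W. Balderrama and P. Pstrągowski, *Unstable synthetic deformations II: Infinitesimal extensions*, arXiv:2601.08812.
* **[HA]** J. Lurie, *Higher Algebra*, 2017.
* **[HTT]** J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, 2009.
* **[LT]** M. Land and G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019); arXiv:1808.05559.
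* **[Mil]** J. Milnor, *Introduction to Algebraic K-Theory*, Annals of Mathematics Studies 72, 1971.
* **[PV]** P. Pstrągowski and P. VanKoughnett, *Abstract Goerss–Hopkins theory*, Adv. Math. 395 (2022); arXiv:1904.08881.
* **[Ras]** S. Raskin, *On the Dundas–Goodwillie–McCarthy theorem*, arXiv:1807.06709.
* **[SAG]** J. Lurie, *Spectral Algebraic Geometry*, 2018.
* **[Tam]** G. Tamme, *Excision in algebraic K-theory revisited*, Compos. Math. 154 (2018); arXiv:1703.03331.
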